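\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\let\leq=\leqslant
\let\geq=\geqslant

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rank}

\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\begin{document}

\title{An intersection theorem for completed group algebras}
\author{Claude}
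\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite finitely generated pro-$p$ group and let $C$ be a non-acyclic perfect complex of length $d$ over the completed group algebra of $G$ in characteristic $p$. We prove that the homology of $C$ grows along the Frattini series of $G$ with exponent at least $1-d/\dim G$, where $\dim G=\infty$ unless $G$ is $p$-adic analytic. Thus outside Lazard's class the growth is always almost linear, and a power saving at one sufficiently deep level forces $G$ to be analytic. This gives a converse to the theorems of Harris, Calegari--Emerton and Bergeron--Linnell--L\"uck--Sauer on analytic towers, and extends Lackenby's lower bounds for homology growth to complexes of every dimension. The proof rests on modules with a large socle and small Betti numbers.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

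\subsection{Iwasawa algebras and dimension}
Fix a field $k$ of characteristic $p$, and write $kG=\varprojlim k[G/U]$ for the completed group algebra of a pro-$p$ group $G$. If $G$ is $p$-adic analytic, then by work of Lazard \cite{Laz} it has an open subgroup whose completed group algebra is a filtered deformation of a polynomial ring. Nearly all that is known about these Iwasawa algebras is built on this fact, from the results surveyed in \cite{AB} to Ardakov's description of their prime ideals in the nilpotent case \cite{Ard}.

In particular, their finitely generated modules have a dimension, and this dimension can be read off from the growth of coinvariants. Harris \cite{Har} proved that the coinvariants of a torsion module grow more slowly than the index, by a fixed power of the index. This \emph{power saving} is the source of the bounds of Calegari and Emerton \cite{CE1,CE2} for multiplicities of automorphic forms and for homology growth, and of the error term of Bergeron, Linnell, L\"uck and Sauer \cite{BLLS} for Betti numbers in analytic towers.

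It is natural to ask whether any of this dimension theory survives for other pro-$p$ groups. We show that, for perfect complexes, it does not: the existence of a single power saving characterises the analytic groups.

\subsection{Perfect complexes}
A \emph{perfect complex of length at most $d$} over $kG$ will mean a complex
\[C=(0\to C_d\to\cdots\to C_1\to C_0\to0)\]
of finitely generated free right $kG$-modules. Finite free resolutions of modules are examples, and so are the completed chain complexes of finite CW complexes whose fundamental group maps to $G$. For an open subgroup $U$ of $G$ we put
\[C(U):=C\otimes_{kU}k\qquad\mbox{and}\qquad h_C(U):=\sum_i\dim_kH_i(C(U)).\]
Suppose that $G$ is finitely generated. Throughout the paper
\[G=G_0\geq G_1\geq G_2\geq\cdots,\qquad G_{n+1}=\overline{G_n^p[G_n,G_n]}\]
denotes its \emph{Frattini series}, and $L_n:=\log_p[G:G_n]$. We set $\dim G:=\infty$ if $G$ is not $p$-adic analytic.

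\subsection{The intersection theorem}
The New Intersection Theorem of Peskine--Szpiro and Roberts \cite{PS,Rob} says that a short finite free complex over a commutative Noetherian local ring cannot have small non-zero homology. Our main result is a statement of this kind for all finitely generated pro-$p$ groups.

\begin{MainThm}\label{MainA}
Let $G$ be an infinite finitely generated pro-$p$ group and let $C$ be a non-acyclic perfect complex of length at most $d$ over $kG$. Then the following limit exists, and
\[\lim_{n\to\infty}\frac{\log h_C(G_n)}{\log[G:G_n]}\;\geq\;1-\frac{d}{\dim G}.\]
More precisely:
\be
\item If $G$ is not $p$-adic analytic then the limit is $1$. With $c=(d+1)(3d+8)$, for every $n\geq1$ we have
\[1\;\geq\;\frac{h_C(G_n)}{[G:G_n]\,h_C(G)}\;\geq\;p^{-c\sqrt{L_n}\,\log_2(2L_n)}.\]
When $p=2$ the right hand side can be replaced by $2^{-c(\log_2 2L_n)^2}$.
\item If $G$ is $p$-adic analytic of dimension $D$, then there is an integer $\delta$ with $\max(0,D-d)\leq\delta\leq D$ such that $h_C(G_n)$ is bounded above and below by positive multiples of $[G:G_n]^{\delta/D}$.
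\ee
\end{MainThm}

The new assertion is part (a). It assumes nothing about the ring $kG$, which need not be Noetherian, or even a domain. Part (b) is a consequence of the standard dimension theory of Iwasawa algebras, and is included to complete the picture. The proof is in \S\ref{IntThm}, and the sharpness of the statement is discussed in \S\ref{Sharp}.

\subsection{A converse to Harris' theorem}
The constant in Theorem \ref{MainA}(a) depends only on $d$. Analyticity can therefore be detected at one finite level, whose depth does not depend on the group.

\begin{MainThm}\label{MainB}
For each $d\geq0$ and $\varepsilon>0$ there is an integer $n_0=n_0(d,\varepsilon)$ with the following property. Let $G$ be a finitely generated pro-$p$ group. If some non-acyclic perfect complex $C$ of length at most $d$ over $kG$ satisfies
\[h_C(G_n)\leq[G:G_n]^{1-\varepsilon}\]
for one value of $n\geq n_0$, then $G$ is $p$-adic analytic. Conversely, if $G$ is $p$-adic analytic, then there is a non-acyclic perfect complex $C$ over $kG$ for which $h_C(G_n)$ is bounded.
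\end{MainThm}

Applied to a resolution of the trivial module, this yields a gap theorem for pro-$p$ groups of finite cohomological dimension with finite homology. Their total Betti numbers along the Frattini series are either bounded or almost linear in the index, and the first case occurs precisely for the analytic groups; see \S\ref{FP}.

\subsection{The underlying inequality}
Theorem \ref{MainA}(a) is deduced from an inequality for finite groups.

\begin{MainThm}\label{MainC}
Let $P$ be a group of order $p^L>1$ with a subnormal series of length $f$ whose factors are non-trivial and elementary abelian, and let $\rho=L/f$. Every perfect complex $C$ of length at most $d$ over $kP$ satisfies
\[\dim_kH(C)\;\geq\;|P|^{1-\varepsilon}\cdot\dim_kH(C\otimes_{kP}k),\qquad\mbox{where}\quad\varepsilon=\frac{(d+1)(3d+9+\log_2\rho)}{\sqrt\rho}.\]
When $p=2$ one may take $\varepsilon=(d+1)^2\log_2(3\rho)/\rho$.
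\end{MainThm}

The opposite inequality, with $\varepsilon=0$, is elementary. Hence, once the factors have large rank on average, passing to a $P$-cover multiplies the total homology by almost the largest possible amount.

\subsection{Outline of the argument}
Let $A$ be the group algebra of an elementary abelian $p$-group and let $C$ be a minimal complex over $A$. For any $A$-module $X$, the top homology of $C\otimes_AX$ contains one copy of the socle of $X$ for each generator of $C_d$. It is also bounded above in terms of $H(C)$ and the first $d+1$ Betti numbers of $X$. So it suffices to find modules whose socle is nearly as large as $A$ and whose first few Betti numbers are small.

We construct such modules in \S\ref{Tensor} as tensor products. For $p=2$ we obtain better ones in \S\ref{CharTwo} from vector bundles on projective space. An induction on truncations of $C$ then controls its remaining terms. The resulting estimate is multiplicative, so it can be iterated along a series of subgroups. Finally, Lazard's criterion for analyticity shows that the factors of the Frattini series of a non-analytic group have unbounded average rank.

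\subsection{Towers of covering spaces}
Write $b(Y)$ for the sum of the mod $p$ Betti numbers of a finite complex $Y$.

\begin{MainThm}\label{MainD}
Let $Y$ be a finite connected CW complex of dimension $d$ with fundamental group $\Gamma$. Let $\Gamma\to G$ be a homomorphism with dense image in an infinite pro-$p$ group, and let $Y_n\to Y$ be the cover with group $G/G_n$.
\be
\item If $G$ is not $p$-adic analytic, then $b(Y_n)=[G:G_n]^{1-o(1)}$.
\item Suppose that $b(Y_n)=o([G:G_n])$. Then $b(Y_n)=O([G:G_n]^{1-\varepsilon})$ for some $\varepsilon>0$ if and only if $G$ is $p$-adic analytic.
\item Suppose that $\Gamma$ is residually a finite $p$-group and that $G$ is its pro-$p$ completion. If $b(Y_n)\leq[G:G_n]^{1-\varepsilon}$ for some $\varepsilon>0$ and one $n\geq n_0(d,\varepsilon)$, then $\Gamma$ embeds in $\GL_N(\Zp)$ for some $N$.
\ee
\end{MainThm}

The ``if'' direction of (b) is the known power saving in analytic towers \cite{BLLS}.

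\subsection{Earlier work}
The closest predecessor is Lackenby's paper \cite{Lac}. It treats finitely generated groups whose finite index subgroups have unbounded first mod $p$ Betti number $b_1$, under a hypothesis comparing $b_1$ with $b_2$. If $p=2$ and $b_2-b_1$ is bounded above, as for closed $3$-manifold groups, he finds subgroups of index $N$ for which $b_1$ grows faster than $N/(\sqrt{\log N}\log\log N)$. This is sharper than what we obtain in that case. If only $b_2/(b_1+1)$ is bounded, he finds growth $N^\alpha$ for some $\alpha>0$. Theorem \ref{MainD} requires no relation between the Betti numbers and applies in every dimension and at every prime. In \S\ref{LowDim} it raises the exponent $\alpha$ to $1-o(1)$ for non-analytic towers of $4$-manifolds.

Lower bounds for the homology of free complexes over elementary abelian groups are the subject of Carlsson's conjecture. See \cite{ABIM} for bounds on Loewy length, \cite{VdB} for the inequality $\dim H(C)\geq2^r$ in rank $r$ when $p=2$, and \cite{IW} for its failure when $p$ is odd. These results concern complexes of arbitrary length. The feature of Theorem \ref{MainC} that allows iteration is the factor $\dim H(C\otimes k)$, and no such factor is possible without a bound on the length.

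The idea of probing a finite free complex with a well-chosen auxiliary module is familiar from commutative algebra; compare the use of Ulrich modules in \cite{IMW}. The bundles in \S\ref{CharTwo} are the supernatural bundles of Eisenbud and Schreyer \cite{ES}. Eisenbud and Erman \cite{EE} used them to constrain the Betti tables of graded complexes over polynomial rings. Our complexes carry no internal grading.

\subsection{What is not proved}
We do not decide whether $G$ must be analytic whenever $kG$ is Noetherian. For groups of finite cohomological dimension, \S\ref{FP} shows only that a counterexample would have almost linear homology growth. We also do not know whether the stronger estimates obtained for $p=2$ hold for odd $p$.

\section{Preliminaries}

\subsection{Minimal complexes}\label{Minimal}
Let $R$ be a $k$-algebra with an ideal $\mm$ such that $R/\mm=k$ and all elements outside $\mm$ are units. This applies to $kG$, for any pro-$p$ group $G$, with $\mm$ the augmentation ideal. A perfect complex $C$ over $R$ is \emph{minimal} if $\partial C\subseteq C\mm$. We write $\dim H(C)$ for $\sum_i\dim_kH_i(C)$.

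\begin{lem}
Every perfect complex $C$ over $R$ is the direct sum of a contractible complex and a minimal perfect complex $C'$, and $\rk C_i'=\dim H_i(C\otimes_Rk)$ for all $i$. In particular, if $C$ is not acyclic then neither is $C\otimes_Rk$.
\end{lem}
\begin{proof}
If the matrix of a differential has an entry outside $\mm$, then that entry is a unit, and a change of bases splits off a summand $0\to R\stackrel{\cong}{\to}R\to0$. After finitely many such steps we reach a minimal complex $C'$. The differential of $C'\otimes_Rk$ is zero, which gives the ranks. If they all vanish then $C$ is contractible.
\end{proof}

\subsection{Open subgroups}\label{Open}
\begin{lem}
Let $C$ be a perfect complex of length at most $d$ over $kG$. Let $V\triangleleft U$ be open subgroups of $G$.
\be
\item $C(V)$ is a perfect complex of length at most $d$ over $k[U/V]$, and
\[C(V)\otimes_{k[U/V]}k\cong C(U).\]
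\item $h_C(U)\leq[G:U]\,h_C(G)$.
\ee
\end{lem}
\begin{proof}
Part (a) holds because $kG$ is free of rank $[G:U]$ over $kU$, and $kU\otimes_{kV}k\cong k[U/V]$. For (b) we may assume that $C$ is minimal, by Lemma \ref{Minimal}. The right hand side is then the total dimension of $C(U)$.
\end{proof}

\subsection{The Frattini series}\label{Frattini}
Let $G$ be a finitely generated pro-$p$ group. The subgroups $G_n$ are open and form a base of neighbourhoods of $1$. Each factor $G_n/G_{n+1}$ is elementary abelian, and is non-trivial if $G$ is infinite.

Recall that $G$ is $p$-adic analytic if and only if it has finite rank \cite[Chapter 8]{DDMS}. Let $D_m$ denote the $m$-th mod $p$ dimension subgroup of $G$. We use the following criterion, which goes back to Lazard \cite[Theorem 11.4]{DDMS}:
\[\mbox{\emph{$G$ has finite rank if and only if $D_m=D_{m+1}$ for some $m$.}}\]

\begin{lem}
\be
\item If $G$ is not $p$-adic analytic, then $L_n\geq2^n-1$ for all $n$.
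\item If $G$ is $p$-adic analytic, then for some $s$ the group $U=G_s$ is uniform, and $G_{s+n}=U^{p^n}$ for all $n\geq0$.
\ee
\end{lem}
\begin{proof}
(a) We have $[D_m,D_m]\leq D_{2m}$ and $D_m^p\leq D_{pm}\leq D_{2m}$. By induction, $G_n\leq D_{2^n}$. The criterion shows that the series $G=D_1\geq D_2\geq\cdots$ is strictly decreasing, so $[G:D_m]\geq p^{m-1}$ for all $m$.

(b) Since $G$ has finite rank, every sufficiently small open normal subgroup of $G$ is powerful \cite[Proposition 3.9]{DDMS} and torsion-free \cite[Corollary 4.3]{DDMS}, hence uniform \cite[Theorem 4.5]{DDMS}. The Frattini series of a uniform group $U$ consists of the subgroups $U^{p^n}$ \cite[Theorem 3.6]{DDMS}.
\end{proof}

\section{Test modules}

\subsection{The cost of a module}\label{Cost}
In \S\ref{Cost}--\ref{AllDegrees}, $A$ is a finite dimensional local $k$-algebra with maximal ideal $\mm$ and residue field $k$. Let $X$ be a non-zero finite dimensional left $A$-module. Its socle is $\soc X=\{x\in X:\mm x=0\}$. Its $j$-th Betti number $\beta_j(X)$ is the rank of the $j$-th term of its minimal free resolution.

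\begin{defn}
For $d\geq0$, the \emph{$d$-th cost} of $X$ is
\[\kappa_d(X):=\frac{\dim A}{\dim\soc X}\cdot\max_{0\leq j\leq d}\beta_j(X).\]
\end{defn}

\subsection{The top term}\label{Top}
\begin{prop}
Let $C$ be a minimal perfect complex over $A$ of length at most $e$, where $0\leq e\leq d$. Then
\[\dim_kC_e\leq\kappa_d(X)\cdot\dim H(C).\]
\end{prop}
\begin{proof}
Since $C_e$ is free, $C_e\otimes_A\soc X$ is a subspace of $C_e\otimes_AX$ of dimension $\rk C_e\cdot\dim\soc X$. The differential kills this subspace because $C$ is minimal, and there are no boundaries in degree $e$. Hence
\begin{equation}\label{Lower}
\rk C_e\cdot\dim\soc X\leq\dim H_e(C\otimes_AX).
\end{equation}
Let $F\to X$ be the minimal free resolution. As $C$ is a bounded complex of free modules, $C\otimes_AF\to C\otimes_AX$ is a quasi-isomorphism. Filter $C\otimes_AF$ by the subcomplexes $C\otimes_AF_{\leq j}$. The $j$-th subquotient is a direct sum of $\beta_j(X)$ copies of $C$, shifted up by $j$ degrees. It has no homology in degree $e$ if $j>e$. The long exact sequences in homology therefore give
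\begin{equation}\label{Upper}
\dim H_e(C\otimes_AX)\leq\sum_{j=0}^e\beta_j(X)\dim H_{e-j}(C)\leq\max_{0\leq j\leq d}\beta_j(X)\cdot\dim H(C).
\end{equation}
Combine \eqref{Lower} and \eqref{Upper}, and multiply by $\dim A/\dim\soc X$.
\end{proof}

\subsection{The remaining terms}\label{AllDegrees}
\begin{thm}
Every perfect complex $C$ over $A$ of length at most $d$ satisfies
\[\dim H(C)\;\geq\;\frac{\dim A}{(1+\kappa_d(X))^{d+1}}\cdot\dim H(C\otimes_Ak).\]
\end{thm}
\begin{proof}
By Lemma \ref{Minimal} we may assume that $C$ is minimal. Write $\kappa=\kappa_d(X)$, and for $-1\leq e\leq d$ define
\[u_e:=\dim H(C)+\sum_{i>e}\dim_kC_i.\]
Fix $0\leq e\leq d$, and let $C_{\leq e}$ be the subcomplex formed by the terms of degree at most $e$. It is minimal, and it has the same homology as $C$ in degrees below $e$. Its homology in degree $e$ is the kernel of $C_e\to C_{e-1}$, which has dimension at most $\dim H_e(C)+\dim_kC_{e+1}$. Thus $\dim H(C_{\leq e})\leq u_e$.

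Proposition \ref{Top} applied to $C_{\leq e}$ gives $\dim_kC_e\leq\kappa u_e$, so that
\[u_{e-1}=u_e+\dim_kC_e\leq(1+\kappa)u_e.\]
Consequently $u_{-1}\leq(1+\kappa)^{d+1}u_d$. Now $u_d=\dim H(C)$, whereas minimality gives
\[u_{-1}\geq\sum_i\dim_kC_i=\dim A\cdot\dim H(C\otimes_Ak).\qedhere\]
\end{proof}

\subsection{Tensor products}\label{Tensor}
For the next two subsections, let $A$ be the group algebra of an elementary abelian $p$-group of rank $r\geq1$. Thus
\[A\cong k[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p).\]
The quotient of $A$ by a suitable power of $\mm$ has a very large socle, but its Betti numbers are large as well. We apply this construction to small blocks of variables instead. Socle dimensions then multiply, while the Betti numbers in a fixed degree remain small.

\begin{prop}
Let $m\geq1$ be an integer and let $q=\lceil r/m\rceil$. There is an $A$-module $X$ such that, for every $d$,
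\[\kappa_d(X)\leq(2pm)^q(2p^m)^d.\]
In particular,
\[\log_p(1+\kappa_d(X))\leq\frac rm\log_p(2pm)+(d+2)(m+1).\]
\end{prop}
\begin{proof}
Divide the variables into $q$ blocks of sizes $m_i\leq m$, so that $A=A_1\otimes_k\cdots\otimes_kA_q$. The algebra $A_i$ has dimension $p^{m_i}$ and is graded by total degree. It has $m_i(p-1)+1\leq pm$ non-zero homogeneous components, so one of them has dimension at least $p^{m_i}/(pm)$. Let $X_i$ be the quotient of $A_i$ by all the components of higher degree. Then
\[\dim\soc X_i\geq p^{m_i}/(pm).\]
The module $X_i$ is cyclic. Its $(j+1)$-st syzygy is contained in a free module of dimension $p^{m_i}\beta_j(X_i)$, so it needs at most that many generators. By induction, $\beta_j(X_i)\leq p^{mj}$.

Put $X=X_1\otimes_k\cdots\otimes_kX_q$. Its socle contains the tensor product of the socles, so
\[\dim\soc X\geq p^r/(pm)^q.\]
The tensor product of the minimal resolutions of the $X_i$ is a free resolution of $X$. Hence $\sum_j\beta_j(X)t^j$ is dominated, coefficient by coefficient, by $(1-p^mt)^{-q}$. Setting $t=1/(2p^m)$ shows that $\beta_j(X)\leq2^q(2p^m)^j$. This proves the first inequality.

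It follows that
\[\log_p(1+\kappa_d(X))\leq1+q\log_p(2pm)+d(m+1).\]
For the second inequality, use $q\leq r/m+1$ together with $\log_p(2pm)\leq m+1$, which holds because $2m\leq2^m\leq p^m$.
\end{proof}

\subsection{Characteristic two}\label{CharTwo}
When $p=2$, the algebra $A$ is an exterior algebra on $r$ generators. We use the following result of Eisenbud, Fl{\o}ystad and Schreyer \cite[Theorem 4.1]{EFS}. For every coherent sheaf $\mathcal F$ on $\PP^{r-1}_k$ there is a doubly infinite exact complex
\[\cdots\to T^{e-1}\to T^e\to T^{e+1}\to\cdots\]
of free $A$-modules, its \emph{Tate resolution}, whose differentials have entries in $\mm$ and whose ranks are
\begin{equation}\label{Tate}
\rk T^e=\sum_j\dim H^j(\PP^{r-1},\mathcal F(e-j)).
\end{equation}

\begin{prop}
If $p=2$, then for every $d\geq0$ there is an $A$-module $X$ with $\kappa_d(X)\leq2r^{d+1}$.
\end{prop}
\begin{proof}
If $r\leq2$ we take $X=k$. Its cost is $2$ when $r=1$, and is $4(d+1)\leq2^{d+2}$ when $r=2$. So assume that $r\geq3$, and write $r-1=a+b$ with $b=\lfloor(r-1)/2\rfloor$. Then $a,b\geq1$.

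Multiplication of binary forms of degrees $a$ and $b$ defines a morphism
\[\pi:\PP^a\times\PP^b\to\PP^{r-1}.\]
It is finite, because $\pi^*\OO(1)=\OO(1,1)$ is ample. Following \cite{ES}, let
\[\mathcal F=\pi_*\OO(-a-1-d,0).\]
Then $H^j(\mathcal F(n))=H^j(\PP^a\times\PP^b,\OO(n-a-1-d,n))$. By the K\"unneth formula this is non-zero in exactly three cases:
\begin{itemize}
\item $j=a+b$ and $n\leq-b-1$;
\item $j=a$ and $0\leq n\leq d$;
\item $j=0$ and $n\geq a+d+1$.
\end{itemize}
In \eqref{Tate} these cases contribute to the ranges $e\leq a-1$, $a\leq e\leq a+d$ and $e\geq a+d+1$ respectively. Therefore
\[\rk T^{a+n}=\binom{a+d-n}{a}\binom{b+n}{b}\leq(a+1)^{d-n}(b+1)^n\leq r^d\quad\mbox{for }0\leq n\leq d,\]
whereas
\[\rk T^{a+d+1}=\binom{a+b+d+1}{b}\geq\binom{r-1}{b}\geq\frac{2^{r-1}}{r}.\]

Let $X$ be the kernel of $T^{a+d+1}\to T^{a+d+2}$. This map has entries in $\mm$, so $X$ contains the socle of $T^{a+d+1}$. Hence $\dim\soc X\geq2^{r-1}/r$. By exactness,
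\[\cdots\to T^{a+d-1}\to T^{a+d}\to X\to0\]
is the minimal free resolution of $X$, so $\beta_j(X)\leq r^d$ for $0\leq j\leq d$. Since $\dim A=2^r$, the result follows.
\end{proof}

\subsection{Iteration}\label{Iterate}
Let $P=P_0\triangleright P_1\triangleright\cdots\triangleright P_f=1$ be a series in which $P_{i-1}/P_i$ is elementary abelian of rank $r_i\geq1$. Write $L=r_1+\cdots+r_f$.

\begin{prop}
Every perfect complex $C$ of length at most $d$ over $kP$ satisfies
\[\dim H(C)\geq p^{L-\ell}\cdot\dim H(C\otimes_{kP}k),\]
where for any integer $m\geq1$ we may take
\begin{equation}\label{Loss}
\ell=(d+1)\left(\frac Lm\log_p(2pm)+(d+2)(m+1)f\right).
\end{equation}
If $p=2$, we may also take
\begin{equation}\label{LossTwo}
\ell=(d+1)^2f\log_2(3L/f).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{Open}(a), $C(P_i)$ is a perfect complex of length at most $d$ over $k[P_{i-1}/P_i]$, and its complex of coinvariants is $C(P_{i-1})$. For any non-zero finite dimensional module $X_i$ over this algebra, Theorem \ref{AllDegrees} gives
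\[h_C(P_i)\geq p^{r_i}(1+\kappa_d(X_i))^{-(d+1)}\,h_C(P_{i-1}).\]
Multiplying these inequalities, we see that the assertion holds whenever
\[\ell\geq(d+1)\sum_{i=1}^f\log_p(1+\kappa_d(X_i)).\]
The modules of Proposition \ref{Tensor}, all taken with the same $m$, give \eqref{Loss}. If $p=2$, the modules of Proposition \ref{CharTwo} satisfy $1+\kappa_d(X_i)\leq(3r_i)^{d+1}$. Then \eqref{LossTwo} follows from the concavity of the logarithm.
\end{proof}

\subsection{Proof of Theorem \ref{MainC}}
Take $m=\lceil\sqrt\rho\,\rceil$ in \eqref{Loss}. Since $\rho\geq1$, we have $\sqrt\rho\leq m\leq2\sqrt\rho$. Hence
\[\log_p(2pm)\leq3+\log_2\rho\qquad\mbox{and}\qquad(m+1)f\leq3L/\sqrt\rho.\]
This gives $\ell\leq L(d+1)(3d+9+\log_2\rho)/\sqrt\rho$, as required. The statement for $p=2$ is \eqref{LossTwo}.\qed

\section{The intersection theorem}\label{IntThm}

\subsection{Proof of Theorem \ref{MainA}(a)}
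By Lemma \ref{Minimal} we have $h_C(G)\geq1$. The upper bound is Lemma \ref{Open}(b).

Fix $n\geq1$, and write $L=L_n$ and $\lambda=\log_2(2L)\geq1$. Lemma \ref{Frattini}(a) shows that
\[n\leq\log_2(L+1)\leq\lambda.\]
We apply Proposition \ref{Iterate} to the complex $C(G_n)$ over $k[G/G_n]$ and to the series formed by the subgroups $G_i/G_n$, which has length $f=n$. It gives
\[h_C(G_n)\geq p^{-\ell}\,[G:G_n]\,h_C(G).\]
Choose $m=\lceil\sqrt L\,\rceil$. Then $L/m\leq\sqrt L$ and $m+1\leq3\sqrt L$. Also $m\leq L$, so $\log_p(2pm)\leq2+\log_2L\leq2\lambda$. The number $\ell$ in \eqref{Loss} therefore satisfies
\[\ell\leq(d+1)\left(2\lambda\sqrt L+3(d+2)\lambda\sqrt L\right)=c\,\lambda\sqrt L.\]
If $p=2$, the number $\ell$ in \eqref{LossTwo} satisfies
\[\ell\leq(d+1)^2\lambda\log_2(3L)\leq2(d+1)^2\lambda^2\leq c\lambda^2.\]
These are the two lower bounds. Since $L_n\to\infty$, the limit is $1$.\qed

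\subsection{Uniform groups}\label{Uniform}
The material in this subsection is standard; compare \cite{Har,CE1} and \cite[\S5]{AB}. Let $U$ be a uniform pro-$p$ group of dimension $D\geq1$ with generators $g_1,\ldots,g_D$. Let $J$ be the augmentation ideal of $R:=kU$. The ring $R$ is $J$-adically complete, and
\[S:=\gr R\cong k[t_1,\ldots,t_D],\]
where $t_i$ is the symbol of $g_i-1$; see \cite[Theorem 7.24]{DDMS} and \cite[\S6.2]{Ard}. In particular, $R$ is Noetherian.

For a finitely generated $R$-module $M$, let $\delta(M)$ be the Krull dimension of $\gr M$, taken with respect to the $J$-adic filtration. We put $\delta(0)=-\infty$. For $q=p^n$, let $I_q$ be the kernel of $R\to k[U/U^q]$.

\begin{lem}
Let $M\neq0$ be a finitely generated right $R$-module and let $\delta=\delta(M)$. There are constants $c_1,c_2>0$ such that for all $q=p^n$:
\be
\item $\dim M/MI_q\geq c_1q^\delta$;
\item $\sum_j\dim\Tor_j^R(M,R/I_q)\leq c_2q^\delta$.
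\ee
Moreover, $\Ext^j_R(M,R)=0$ for $j<D-\delta$.
\end{lem}
\begin{proof}
The ideal $I_q$ contains the elements $(g_i-1)^q=g_i^q-1$ and has codimension $q^D$. Hence $\gr I_q=(t_1^q,\ldots,t_D^q)$, and in particular $I_q\subseteq J^q$. For large $q$ the dimension of $M/MJ^q$ is a polynomial in $q$ of degree $\delta$, and it is positive for all $q$. This proves (a).

By completeness, a finite graded free resolution of $N:=\gr M$ lifts to a filtered free resolution $F$ of $M$; see \cite{LVO}. The graded complex associated with $F\otimes_RR/I_q$ computes $\Tor^S(N,S/(t_1^q,\ldots,t_D^q))$. So for (b) it is enough to bound the dimension of this Koszul homology.

We may assume for this purpose that $k$ is infinite. A linear change of variables preserves the ideal $(t_1^q,\ldots,t_D^q)$, so we may also assume that $N$ is finitely generated over $S'=k[t_1,\ldots,t_\delta]$. If $\beta$ is the total rank of a finite free resolution of $N$ over $S'$, then the Koszul homology of $t_1^q,\ldots,t_\delta^q$ on $N$ has dimension at most $\beta q^\delta$. Each of the remaining $D-\delta$ elements at most doubles this dimension. This proves (b).

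Finally, $\Hom_R(F,R)$ is a complete filtered complex. Its associated graded complex computes $\Ext_S(N,S)$, which vanishes in degrees below $D-\delta$. The last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{MainA}(b)}\label{PfAb}
Let $U=G_s$ be as in Lemma \ref{Frattini}(b), and regard $C$ as a perfect complex over $R=kU$. Put
\[\delta:=\max_i\delta(H_i(C)).\]
Since $C$ is not acyclic, $0\leq\delta\leq D$.

Suppose that $\delta<D-d$. By Lemma \ref{Uniform}, $\Ext^j_R(H_i(C),R)=0$ for all $i$ and all $j\leq d$. The spectral sequence
\[\Ext_R^j(H_i(C),R)\Longrightarrow H^{i+j}(\Hom_R(C,R))\]
then shows that $\Hom_R(C,R)$ has no cohomology in degrees at most $d$, and so is acyclic. A bounded acyclic complex of free modules is contractible. On dualising again we find that $C$ is contractible, a contradiction. Hence $\delta\geq D-d$.

Now let $q=p^n$ and consider the spectral sequence
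\[E^2_{j,i}=\Tor_j^R(H_i(C),R/I_q)\Longrightarrow H_{i+j}(C(G_{s+n})).\]
Lemma \ref{Uniform}(b) gives $h_C(G_{s+n})=O(q^\delta)$. Let $i$ be least with $\delta(H_i(C))=\delta$. By Lemma \ref{Uniform}(a), the term $E^2_{0,i}$ has dimension at least $c_1q^\delta$. No differential leaves this term. Those that arrive come from lower rows, whose total dimension is $O(q^{\delta-1})$. So $h_C(G_{s+n})\geq\frac12c_1q^\delta$ for large $n$.

Finally $[G:G_{s+n}]=[G:U]\,q^D$. Moreover $h_C(G_n)\geq1$ for all $n$, because a non-zero minimal complex over a finite local algebra has non-zero homology in its lowest degree. The result follows.\qed

\subsection{Remarks}\label{Sharp}
1. The exponent $1-d/\dim G$ cannot be improved. Let $G=\Zp^D$ and $d\leq D$, and let $C$ be the Koszul complex on $g_1-1,\ldots,g_d-1$. Then $h_C(G_n)=2^dp^{n(D-d)}$.

2. For non-analytic groups, almost linear growth cannot be replaced by linear growth. Let $g\in G$ have infinite order, and let $C$ be the complex $kG\to kG$ given by left multiplication by $g-1$. If $g$ has order $o_n$ in $G/G_n$, then $h_C(G_n)=2[G:G_n]/o_n$, and $o_n\to\infty$.

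3. The dependence on $d$ in Theorem \ref{MainC} is unavoidable. In the notation of \S\ref{Tensor}, the Koszul complex $C$ on $x_1,\ldots,x_r$ has length $r$, and
\[\dim H(C)=\dim H(C\otimes_Ak)=2^r.\]

\section{Applications}

\subsection{Proof of Theorem \ref{MainB}}
Let $c=(d+1)(3d+8)$. Choose $n_0\geq1$ such that
\[c\sqrt L\log_2(2L)<\varepsilon L\qquad\mbox{for all }L\geq2^{n_0}-1.\]
Suppose that $G$ is not analytic, so in particular infinite, and let $n\geq n_0$. Then $L_n\geq2^{n_0}-1$ by Lemma \ref{Frattini}(a). Since $h_C(G)\geq1$, Theorem \ref{MainA}(a) gives $h_C(G_n)>[G:G_n]^{1-\varepsilon}$. This proves the first assertion.

For the converse, if $G$ is finite take $C=kG$. Otherwise, let $U$ be a uniform open subgroup of $G$ and let $F$ be a finite free resolution of $k$ over $kU$. The perfect complex $C=F\otimes_{kU}kG$ has non-zero finite dimensional homology. So $\delta=0$ in \S\ref{PfAb}, and $h_C(G_n)$ is bounded.\qed

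\subsection{Groups of finite cohomological dimension}\label{FP}
A pro-$p$ group $G$ is of \emph{type FP} if the trivial module $\Fp$ has a finite resolution by finitely generated free $\Fp G$-modules. Equivalently, $G$ has finite cohomological dimension and all the groups $H_i(G,\Fp)$ are finite. Poincar\'e duality groups are of type FP. So is any $G$ for which $\Fp G$ is Noetherian of finite global dimension.

\begin{cor}
Let $G$ be an infinite pro-$p$ group of type FP, and write $b(G_n)=\sum_i\dim H_i(G_n,\Fp)$. Exactly one of the following holds:
\be
\item $G$ is $p$-adic analytic, and $b(G_n)$ is bounded;
\item $G$ is not $p$-adic analytic, and $b(G_n)=[G:G_n]^{1-o(1)}$.
\ee
\end{cor}
\begin{proof}
The group $G$ is finitely generated, because $H_1(G,\Fp)$ is finite. Let $C$ be a finite free resolution of $\Fp$, so that $h_C(G_n)=b(G_n)$. Now apply Theorem \ref{MainA}, noting that $\delta=0$ in the analytic case.
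\end{proof}

The same argument applies to any non-zero module $M$ with a finite resolution by finitely generated free modules. Over a non-analytic group, $\sum_i\dim H_i(G_n,M)$ is always almost linear in the index.

\subsection{Proof of Theorem \ref{MainD}}
The group $G$ is finitely generated because $\Gamma$ is. Let $\widetilde Y$ be the universal cover of $Y$, and put
\[C=C_*(\widetilde Y;\Fp)\otimes_{\Fp[\Gamma]}\Fp G.\]
This is a perfect complex of length at most $d$. Since $\Gamma$ maps onto $G/G_n$, the complex $C(G_n)$ is the cellular chain complex of the connected space $Y_n$. Thus $h_C(G_n)=b(Y_n)$. The complex $C$ is not acyclic, because $H_0(C(G))=\Fp$.

(a) This is Theorem \ref{MainA}(a).

(b) If $G$ is not analytic, there is no power saving by part (a). If $G$ is analytic of dimension $D$, the hypothesis forces $\delta\leq D-1$ in Theorem \ref{MainA}(b), and we may take $\varepsilon=1/D$.

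(c) The group $\Gamma$ embeds in $G$, and $G$ is analytic by Theorem \ref{MainB}. Every compact $p$-adic analytic group embeds in some $\GL_N(\Zp)$; see \cite[\S2.1]{AB}.\qed

\subsection{Manifolds of small dimension}\label{LowDim}
In low dimensions, duality locates the large homology in degree one. Let $s_N(\Gamma)$ be the number of subgroups of $\Gamma$ of index at most $N$.

\begin{cor}
Let $Y$ be a closed connected orientable smooth manifold. Suppose that $\dim Y=3$, or that $\dim Y=4$ and $\chi(Y)\leq0$. Let $\Gamma=\pi_1Y$ map with dense image to a pro-$p$ group $G$ that is not $p$-adic analytic. Then
\[\dim H_1(Y_n,\Fp)=[G:G_n]^{1-o(1)}.\]
Consequently $\log s_N(\Gamma)\geq N^{1-o(1)}$ along an infinite sequence of integers $N$.
\end{cor}
\begin{proof}
Write $b_i=\dim H_i(Y_n,\Fp)$. In dimension $3$, Poincar\'e duality gives $b(Y_n)=2+2b_1$. In dimension $4$ it gives
\[b_2=\chi(Y_n)+2b_1-2\leq2b_1-2,\]
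so that $b(Y_n)=2+2b_1+b_2\leq4b_1$. In both cases the first assertion follows from Theorem \ref{MainD}(a).

The group $\pi_1Y_n$ has at least $p^{b_1-1}$ subgroups of index $p$. So the second assertion holds along the sequence $N=p\,[G:G_n]$.
\end{proof}

\end{document}
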